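\documentclass{amsart}
\usepackage{amsfonts,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{Thm}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\ep}{\varepsilon}
\newcommand{\pr}{\operatorname{pr}}

\begin{document}
\title[Complete embedded minimal hypersurfaces]{Complete embedded minimal hypersurfaces in $\Hy^4$ with vanishing Gauss-Kronecker curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a complete embedded minimal hypersurface of $\Hy^4$ with zero Gauss-Kronecker curvature and finitely generated fundamental group is a suspension of a minimal surface lying in a totally geodesic hypersurface or in a horosphere. Neither a curvature bound nor properness is assumed. The same conclusion holds for immersions of any topology which are locally embedded in a uniform way, a class that contains all those with scalar curvature bounded from below.
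\end{abstract}

\maketitle

\section{Introduction}

Minimal hypersurfaces of $\Hy^4$ with vanishing Gauss-Kronecker curvature are locally very numerous, as the Gauss parametrization of Dajczer and Gromoll \cite{DG} shows. Hasanis, Savas-Halilaj and Vlachos \cite{HSV} constructed complete ones by suspending minimal surfaces of horospheres and of equidistant hypersurfaces. They proved that a complete example is a suspension if its second fundamental form has no zeros and its scalar curvature is bounded from below, and they asked what can be said without the bound. Later work allowed zeros of the second fundamental form and higher codimension; see Savas-Halilaj \cite{SH} and Dajczer, Kasioumis, Savas-Halilaj and Vlachos \cite{DKSV}. These papers keep the curvature bound, which excludes the non-trivial suspensions over horospheres.

In this paper we obtain the classification for embedded hypersurfaces with no hypothesis on the curvature. We prove that \emph{a complete embedded minimal hypersurface of $\Hy^4$ with zero Gauss-Kronecker curvature and finitely generated fundamental group is a suspension}. Here embedded means injectively immersed. We also prove the classification for immersions $f$ of arbitrary topology such that $f\circ\exp_p$ is injective on a ball whose radius stays away from zero while $f(p)$ stays in a compact set. This condition holds when the scalar curvature is bounded from below, so the theorem of \cite{HSV} is a special case.

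The hypersurfaces that we classify may have unbounded curvature, as the suspension of a helicoid in a horosphere does. They may also fail to be proper, as one sees by suspending the non-proper embedded minimal plane of Coskunuzer \cite{Co}. Thus the usual criteria for the Omori-Yau maximum principle are not available. We derive that principle from a structure theorem: near a point of large curvature, the hypersurface resembles the product of a line with a possibly degenerate helicoid.

For minimal disks in $\R^3$ this picture is due to Colding and Minicozzi \cite{CM1,CM2} and to Meeks and Rosenberg \cite{MR1}. Their theorems do not apply to the cross sections of our hypersurfaces, which are not minimal. We apply them, together with a theorem of Meeks, P\'erez and Ros \cite{MPR}, only to blow-up limits, and we recover the structure of the hypersurface by an induction on scales. The ideas of closing up a collapsed spiral, and of limiting the number of spirals by topology, come from \cite{CM1,CM3}. Our local hypothesis is modeled on the injectivity radius condition of \cite{MR2}.

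Section 2 deals with the nullity foliation and contains a convex hull property for its leaves. In Section 3 we introduce helicoidal points and prove a maximum principle. The structure theorem occupies Section 4. The main result is stated and proved in Section 5.

\section{The nullity foliation}

All manifolds are connected. We use the hyperboloid model $\Hy^4\subset\R^5_1$. Let $Q$ be a totally geodesic hypersurface or a horosphere, with unit normal $\mathbf n$, and let $h:\Sigma\to Q$ be a complete minimal surface. Its \emph{suspension}
\[
F_h(x,t)=\cosh t\,h(x)+\sinh t\,\mathbf n(h(x)),\qquad (x,t)\in\Sigma\times\R,
\]
is a complete minimal hypersurface with zero Gauss-Kronecker curvature \cite[Proposition 2.5]{HSV}. The geodesics normal to $Q$ foliate $\Hy^4$, so $F_h$ is injective exactly when $h$ is. An equidistant hypersurface has the same normal geodesics as a totally geodesic one, and gives no further examples.

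Totally geodesic hypersurfaces are suspensions. In Sections 2--4, therefore, $f:M^3\to\Hy^4$ is a complete minimal isometric immersion with zero Gauss-Kronecker curvature which is not totally geodesic. Its principal curvatures are $\lambda,0,-\lambda$ with $\lambda\ge0$, and $M$ has negative sectional curvature.

On $\{\lambda>0\}$, let $E$ be a local unit section of the nullity distribution and $J$ a rotation by $\pi/2$ in $E^\perp$. The integral curves of $E$, called \emph{leaves}, are mapped to geodesics of $\Hy^4$, and they are complete within $\{\lambda>0\}$ \cite{Fe}. By \cite[(3.1), (3.2) and Lemma 3.1]{HSV}, there is a function $w=v+iu$ such that, for $V\perp E$,
\begin{gather}
\nabla_VE=-vV+uJV,\qquad E(\lambda)=v\lambda,\label{split}\\
E(w)=w^2-1,\qquad (JV)(w)=-iV(w),\qquad \Delta w=0.\label{w}
\end{gather}
Consequently
\begin{equation}\label{sub}
\Delta|w|^2\ge2|w^2-1|^2=2(|w|^2-1)^2+8u^2 .
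\end{equation}
The functions $|w|$ and $u^2$ do not depend on the choice of $E$ and $J$. The next lemma is from \cite{DKSV}. We recall why it needs no curvature bound.

\begin{lemma}
The nullity distribution extends smoothly to $M$. Hence \eqref{split}--\eqref{sub} hold everywhere.
\end{lemma}

\begin{proof}
The set $Z=\{\lambda=0\}$ is real analytic. Along a surface contained in $Z$, $f$ would be tangent to a totally geodesic hypersurface, contrary to uniqueness in the Cauchy problem. So $\dim Z\le1$.

Let $p\in Z$. A limit of nullity lines at points tending to $p$ is tangent to a geodesic which is a limit of leaves. This geodesic lies in $Z$, for otherwise it would be a leaf in $\{\lambda>0\}$. Only finitely many geodesics through $p$ lie in $Z$. On the other hand, the set of limit lines is connected, because $Z$ does not disconnect balls. Thus $E$ extends continuously. By \eqref{split} and \eqref{w}, $\Delta E=-|\nabla E|^2E$ off $Z$. A continuous solution of this system is smooth across a set of zero capacity \cite{Me}.
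\end{proof}

A solution of $w'=w^2-1$ with a real initial value of modulus greater than $1$ blows up in finite positive or negative time. So $w$ takes no such value.

\begin{lemma}\label{susp}
If $u\equiv0$, then $f$ is a suspension.
\end{lemma}

\begin{proof}
Put $W=df(E)+vf$. By \eqref{split} and \eqref{w}, $dW=v\langle\cdot,E\rangle W$. Hence $W$ is proportional to a constant vector $\mathbf a\ne0$, which is spacelike or null since $\langle W,W\rangle=1-v^2\ge0$. It follows that $df(E)$ is normal to the level hypersurfaces of $\langle\cdot,\mathbf a\rangle$ in $\Hy^4$. One of these, $Q$, is totally geodesic or a horosphere. Each leaf is mapped onto a geodesic normal to $Q$, so it meets the closed surface $\Sigma=f^{-1}(Q)$ exactly once. Then $h=f|_\Sigma$ is complete and minimal in $Q$, and $f=F_h$.
\end{proof}

We say that an oriented leaf \emph{crosses} an oriented totally geodesic hypersurface $\Pi$ if its image passes from the negative to the positive side of $\Pi$.

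\begin{lemma}\label{cross}
Suppose that $E$ and $J$ are globally defined and $u\not\equiv0$. Then $M=\Sigma\times\R$ with $E=\partial_t$. Let $\Omega\subset\Sigma$ be a relatively compact domain with $\partial\Omega\neq\emptyset$. If the leaves over $\partial\Omega$ cross $\Pi$, then so do the leaves over $\Omega$.
\end{lemma}

\begin{proof}
Give a surface transversal to $E$ the complex structure induced by $-J$. On it, \eqref{w} gives $\bar\partial w=O(|w^2-1|)$. If $w=\pm1$ on an open part of the surface, then $w\equiv\pm1$ by analyticity, which is excluded. By the similarity principle, a zero of $w\mp1$ would therefore have positive winding number, and $w$ would take real values of modulus greater than $1$. So $w$ omits $\pm1$ too, and
\[
w=-\tanh\zeta,\qquad \zeta=t+i\beta,\qquad |\beta|<\pi/2 .
\]
Now \eqref{w} becomes $E(\zeta)=1$, $\langle\nabla\zeta,\nabla\zeta\rangle=1$ and $\Delta\zeta=2\tanh\zeta$, the product being complex bilinear. Thus $M=\Sigma\times\R$ with $\Sigma=\{t=0\}$, the function $\beta$ descends to $\Sigma$, and $\Delta\sinh\zeta=3\sinh\zeta$.

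By \eqref{split}, the metric of $M$ is
\[
(dt+\omega)^2+m\sigma,\qquad m=|\cosh\zeta|^2=\tfrac12(\cosh2t+\cos2\beta),
\]
where $\omega$ is a $1$-form and $\sigma$ a metric on $\Sigma$. Hence $m\Delta=\mathcal L+\partial_t(m\partial_t\,\cdot)$, where $\mathcal L$ commutes with $\partial_t$. For functions $y$ on $\Sigma$, the formula $\mathcal L(e^{\pm t}y)=e^{\pm t}L_\pm y$ defines elliptic operators $L_\pm$ with the principal part of $\Delta_\sigma$. For $x=y_+e^t-y_-e^{-t}$, the equation $\Delta x=3x$ is equivalent to
\begin{equation}\label{coop}
(L_\pm-\cos2\beta)\,y_\pm=-y_\mp .
\end{equation}
The choice $x=2\operatorname{Re}\sinh\zeta$ gives the positive solution $y_+=y_-=\cos\beta$.

Now let $x$ be the restriction to $M$ of a linear function defining $\Pi$. It has the above form and satisfies $\Delta x=3x$. A leaf crosses $\Pi$ exactly when $y_+$ and $y_-$ are both positive. Suppose that $c=\min_{\overline\Omega}\min(y_+,y_-)/\cos\beta\le0$. The functions $y_\pm-c\cos\beta$ are non-negative, solve \eqref{coop} and are positive on $\partial\Omega$. One of them vanishes at an interior point, against the strong maximum principle.
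\end{proof}

\section{Helicoidal points and a maximum principle}

Since we shall rescale, we now allow the ambient curvature to be any $-\kappa^2<0$. The constant $1$ in \eqref{w} and \eqref{sub} then becomes $\kappa^2$. Balls $B(p,R)$ and distances $d$ are intrinsic. The \emph{curvature scale}
\begin{equation}\label{r}
r(p)=\inf_{q\in M}\big(d(p,q)+1/\lambda(q)\big)
\end{equation}
is positive, finite and $1$-Lipschitz, and $\lambda\le1/r$. It is unchanged on passing to a covering.

For $0\le b\le1/2$ put
\begin{gather*}
s=(1-b)e^z-be^{-z},\qquad \varrho=(1-b)e^z+be^{-z},\qquad a=2\sqrt{b(1-b)},\\
X_b(z,\theta)=(s\cos\theta,\,s\sin\theta,\,a\theta),\qquad \Phi_b(z,\theta,t)=(X_b(z,\theta),t).
\end{gather*}
We call these maps the \emph{models}. The metric of $\Phi_b$ is $\varrho^2(dz^2+d\theta^2)+dt^2$, and $\varrho=\sqrt{s^2+a^2}$ is a convex function. For $b>0$, $X_b$ is a helicoid. Up to similarity, every pointed helicoid is some $X_b$ based at $0$. The \emph{flat models} $X_0$ and $\Phi_0$ are the universal coverings of a punctured plane and of a hyperplane minus a line, its \emph{axis}. Set
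\[
r_b=\varrho^2/a\ \text{ if }|s|\le a/2,\qquad r_b=|s|+3a/4\ \text{ otherwise}.
\]
For $b>0$ this is the function \eqref{r} of the model, while $r_0$ is the distance to the axis. We have $\varrho\le r_b\le5\varrho/4$.

A point $p\in M$ is \emph{$\ep$-close to $\Phi_b$} if there are $\mu\in(0,\ep/\kappa]$ and an embedding $\chi:[-1/\ep,1/\ep]^3\to M$, called a \emph{chart}, with $\chi(0)=p$ and
\[
\|\mu^{-1}f\circ\chi-\Phi_b\|_{C^3}\le\ep,\qquad|\mu^{-1}r\circ\chi-r_b|\le\ep .
\]
Here $f$ is written in normal coordinates centered at $f(p)$, followed by a Euclidean motion. If this holds for some $b$, then $p$ is \emph{$\ep$-helicoidal}. These notions are scale invariant. With $X_b$ in place of $\Phi_b$, they apply to surfaces in $\R^3$ carrying a positive function $r$.

\begin{lemma}\label{mp}
There are $\ep_0>0$ and $C_*>1$ with the following property. Let $0<\delta\le1/\kappa$, $R\ge C_*\delta$ and $\alpha>0$. Let $\varphi\in C^2(M)$ satisfy $\varphi\le\varphi(o)+\alpha R/2$ on $B(o,R)$. Suppose that every point of $B(o,R)$ at which $r<\delta$ and $\varphi\ge\varphi(o)-C_*\alpha\delta$ is $\ep_0$-helicoidal. Then at some $q\in B(o,R)$,
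\[
\varphi(q)\ge\varphi(o)-C_*\alpha\delta,\qquad|\nabla\varphi|(q)\le C_*\alpha,\qquad\Delta\varphi(q)\le C_*\alpha/\delta .
\]
\end{lemma}

\begin{proof}
Rescale so that $\delta=1$. Consider
\[
\psi=4e^{z/2}-2-c(\theta^2+t^2)\quad\text{on}\quad U=\{|z|\le6,\ |\theta|,|t|\le9/\sqrt c\}.
\]
Fix $c>0$ so small that $\Delta\psi=\varrho^{-2}(e^{z/2}-2c)-2c>0$ on $U$ in every model. Note that $\psi(0)=2$ and $\psi\le\varrho/2$ on $\partial U$. If $\ep_0$ is small, then in the chart of an $\ep_0$-helicoidal point $p$ we have $\mu/2\le r(p)\le3\mu/2$ and
\[
\Delta\psi>0,\quad\mu|\nabla\psi|\le C',\quad d(p,\cdot)\le C'\mu\ \text{ on }U,\qquad\mu\psi\le r\ \text{ on }\partial U,
\]
with $C'$ universal. Put $\Lambda=2C'+1$ and $\bar r=\min(r,1)$. Let $p$ maximize $\varphi+\alpha\Lambda\bar r-\alpha d(o,\cdot)$ on the closed ball $\overline B(o,R)$. Then $\varphi(p)\ge\varphi(o)-\alpha\Lambda$ and $d(o,p)\le R/2+\Lambda$. For $C_*$ large we thus have, on $B(p,1)$,
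\begin{equation}\label{ek}
\varphi+\alpha\Lambda\bar r\le\varphi(p)+\alpha\Lambda\bar r(p)+\alpha d(p,\cdot).
\end{equation}

If $r(p)<1/\Lambda$, then $p$ is $\ep_0$-helicoidal, $\chi(U)\subset B(p,1)$, and $r<1$ on $\chi(U)$. By \eqref{ek}, on $\partial U$,
\[
\varphi+\alpha\Lambda\mu\psi\le\varphi(p)+\alpha\mu(3\Lambda/2+C')<\varphi(p)+\alpha\Lambda\mu\psi(0).
\]
So $\varphi+\alpha\Lambda\mu\psi$ has an interior maximum, and this point has the required properties.

If $r(p)\ge1/\Lambda$, the curvature is universally bounded on $B(p,\rho)$, where $\rho=1/(2\Lambda)$. There $\varphi\le\varphi(p)+\alpha(\Lambda+1)d(p,\cdot)$. Hence $\varphi(\exp_pV)-2\alpha(\Lambda+1)|V|^2/\rho$ has an interior maximum on $\{|V|\le\rho\}$. The estimates follow by Hessian comparison.
\end{proof}

As in \cite[Lemma 4.1]{HSV}, we exploit \eqref{sub} through a bounded function. For $\varphi_0=-(1+|w|^2)^{-1/2}$, a direct computation gives
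\begin{equation}\label{ko}
|\varphi_0|\Delta\varphi_0+3|\nabla\varphi_0|^2=\frac{\Delta|w|^2}{2(1+|w|^2)^2}\ge\Big(\frac{|w|^2-\kappa^2}{1+|w|^2}\Big)^2 .
\end{equation}

\begin{lemma}\label{wsmall}
Fix $\delta>0$. Let $(M_k,o_k)$ be a sequence with $\kappa_k\to0$. Suppose that $R_k\to\infty$ and that all points of $B(o_k,R_k)$ with $r<\delta$ are $\ep_0$-helicoidal. Then $w\to0$ uniformly on $B(o_k,R_k/2)$.
\end{lemma}

\begin{proof}
Let $x_k\in B(o_k,R_k/2)$. Apply Lemma \ref{mp} to $\varphi_0$ on $B(x_k,R_k/2)$ with $\alpha=4/R_k$. By \eqref{ko}, $w(q_k)\to0$ at the resulting points. Hence $\varphi_0(x_k)\le\varphi_0(q_k)+o(1)\to-1$.
\end{proof}

In this situation \eqref{split} shows that $E$ is asymptotically parallel on balls of fixed radius about $o_k$. On such balls its flow, for a bounded time, changes lengths and $\lambda$ by factors that tend uniformly to $1$.

\section{Local theory of embedded hypersurfaces at points of large curvature}

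Let $\iota(p)$ be the supremum of the numbers $R$ such that $f\circ\exp_p$ is injective on $\{|V|<R\}$. This section is devoted to the following result.

\begin{proposition}\label{structure}
For every $\ep>0$ there is $\delta(\ep)>0$ such that, for any $f:M\to\Hy^4$ as above, each point with $r(p)<\delta(\ep)\min\{1,\iota(p)\}$ is $\ep$-helicoidal.
\end{proposition}

It suffices to treat small $\ep\le\ep_0$ and simply connected $M$. Then $M$ is a Hadamard manifold, and $f$ is injective on $B(p,\iota(p))$.

Two standard facts will be used often. Minimal hypersurfaces with a common point either coincide near it or cross, and crossing persists under small perturbations. If two disjoint minimal sheets converge smoothly to the same limit, then by Harnack's inequality their normalized distance subconverges to a positive Jacobi field, so the limit is stable.

We also use the following results on minimal surfaces in $\R^3$.
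\begin{enumerate}
\item[(A)] \cite{Sc} There is $C_0\ge20$ such that, in a stable orientable surface, $\lambda\le C_0/(2\rho)$ on $B(p,\rho/2)$ whenever the geodesics from $p$ extend to length $\rho$. In particular a complete one is a plane.
\item[(B)] \cite{CM2,MR1} A complete embedded simply connected surface is proper, and is a plane or a helicoid.
\item[(C)] \cite[Proposition 1.1]{CM2}, \cite[Corollary 0.4]{CM1} There is $c>0$ such that two disjoint embedded disks, which are intrinsic balls of radius $\rho$ compactly contained in minimal surfaces, have $\lambda\le1/(c\rho)$ at their centers if these are within Euclidean distance $c\rho$.
\item[(D)] \cite[Theorems 1.4(6) and 4.1]{MPR} If a minimal lamination of the complement of a closed countable set has more than one leaf, then every non-flat leaf has infinite genus.
\item[(E)] \cite{HM} Two disjoint properly immersed surfaces are parallel planes.
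\end{enumerate}

We shall choose $\eta>0$ small in terms of $C_0$, and then $\ep$ small in terms of $\eta$. A point is \emph{flat} if it is $\eta$-close to the flat model. An $\ep$-helicoidal point which is not flat is a \emph{core point}. At core points $b\ge b(\eta)>0$.

The normal geodesic at a flat point $p$ meets the image of the chart at the images of two points $T^\pm p$ near $\chi(0,\pm2\pi,0)$. We call them the \emph{neighboring turns} of $p$. We say that $q$ is \emph{trapped} by $p$ if $f(q)$ lies on this geodesic strictly between $f(p)$ and one of the points $f(T^\pm p)$.

\begin{lemma}\label{trap}
There is $C_1$ with the following property. Let $f$ be injective on a ball $B(o,R)$ whose points with $r<1$ are $\ep$-helicoidal, and let $p,q\in B(o,R-2)$. Suppose that $p$ is flat, $r(p)\le1/C_1$, $q$ is trapped by $p$, and $r(q)\ge r(p)/C_0$. Then $d(p,q)\le C_1r(p)$.
\end{lemma}

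\begin{proof}
\textbf{Step 1.} We claim that, for $\eta$ small and $C_2$ large, the following hold when $r(p)\le1/C_2$. First, $r(q)\le C_2r(p)$. Second, if $q$ is flat, there are points $p',q'$ within distance $r(p)$ of $p,q$ respectively, such that
\[
r(p'),\,r(q')\in[0.4\,r(p),\,0.6\,r(p)],
\]
the ambient distance of $f(p')$ and $f(q')$ is at most $r(p)$, and $q'$ is trapped by $p'$ if $p'$ is flat.

Otherwise take counterexamples with $\eta\to0$ and $C_2\to\infty$, rescaled so that $r(p)=1$. Near $p$ they converge to a flat model with axis $\ell$. Near $q$ they converge to a hyperplane if $r(q)\to\infty$, and otherwise to a flat model with an axis $\ell'$. The two limits share a point and cannot cross, so they lie in the same hyperplane.

Suppose that $\ell'$ is absent or differs from $\ell$. Choose a loop in the hyperplane that links $\ell$ once, in the direction of the turn which traps $q$, and does not link $\ell'$. Lift it by orthogonal projection, starting on the sheets through $p$ and through $q$. The second lift closes up, while the first ends on the neighboring turn. So the order of their heights is reversed, and they meet. Since $f$ is injective, they agree at one time and hence at all times, which is absurd.

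Thus $\ell'=\ell$. Moving both points halfway to the axis gives $p'$ and $q'$, because disjoint sheets keep their order. This contradiction proves the claim.

\textbf{Step 2.} Fix $\eta$. Suppose that $p$ and $q$ are $\ep$-helicoidal, that one of them is a core point, that $1/C_0\le r(q)/r(p)\le C_2$, and that their images are within distance $3r(p)$. We claim that, for $\ep$ small and $C_3$ large, $r(p)\le1/C_3$ implies $d(p,q)\le C_3r(p)$.

Otherwise we obtain two models in $\R^4$ as limits of disjoint pieces, one of them a cylinder $H\times\R$ over a helicoid. They do not cross. They do not coincide either, since $H\times\R$ is unstable. But $H\times\R$ lies in no half-space, so it crosses every hyperplane minus a line. It also meets every other helicoidal cylinder. If the directions of the cylinders agree, this is (E). If not, the second cylinder contains a $2$-plane whose projection along the first direction is a plane, and that plane meets $H$. This proves the claim.

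\textbf{Step 3.} Apply Step 1 repeatedly, as long as both points are flat. The scales decrease geometrically, so each point moves by at most $3r(p)$ in all. Since $r$ has a positive minimum on compact sets, we reach a pair that contains a core point. Step 2 applies to that pair.
\end{proof}

Call a sequence $(M_k,o_k)$ \emph{admissible} if $\kappa_k\to0$, the numbers $r(o_k)$ have a positive finite limit, and, for some $R_k\to\infty$, the immersion is injective on $B(o_k,R_k)$ and all points there with $r<1$ are $\ep$-helicoidal.

Let $g$ denote the induced metric. On balls of fixed radius about $o_k$ for the metric $r^{-2}g$, the functions $\log r$ and $\lambda$ are bounded. So a subsequence converges smoothly on these balls to a minimal hypersurface $N$ of $\R^4$. It carries a limit function $r$, and $r^{-2}g$ is complete on $N$. Compact subsets of $N$ embed almost isometrically in $M_k$.

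By Lemma \ref{wsmall} and the remark after it, $E$ converges to a constant vector field whose flow is complete and preserves $r$. Hence $N=S\times\R$ for a minimal immersion $X:S\to\R^3$. We call $S$, with its function $r$, a \emph{limit surface}. We write $\partial S$ for its metric boundary, to which $X$ extends continuously, and $D\le\infty$ for the distance to $\partial S$.

\begin{lemma}\label{limit}
Limit surfaces have the following properties.
\begin{enumerate}
\item[$(i)$] A path of finite length tends to $\partial S$ exactly when $r\to0$ along it. Moreover, $r$ is the minimum of $D$ and of the function \eqref{r} computed in $S$.
\item[$(ii)$] If $X(p)=X(q)$ and $p\ne q$, there is a local isometry $T$ with $T(p)=q$ and $X\circ T=X$. If $T$ can be continued along every path, then the universal covering of $S$ is stable.
\item[$(iii)$] $S$ is orientable of genus zero, and $B(p,\rho)$ is a disk for $\rho<D(p)$.
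\item[$(iv)$] If $S_n$ are limit surfaces, $p_n\in S_n$, and $r(p_n)$ has a positive finite limit, then $(S_n,p_n)$ subconverges smoothly to a limit surface, and $r$ converges locally uniformly.
\item[$(v)$] Each point of $S$ with $r<1$ is $\ep'$-close to some $X_b$, where $\ep'\to0$ as $\ep\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
$(i)$ The first assertion, and with it $r\le D$, follows from the completeness of $r^{-2}g$. If $r(p)<D(p)$, a closed ball about $(p,0)$ of radius greater than $r(p)$ is compact in $N$. It is then a limit of balls of $M_k$, and \eqref{r} passes to the limit.

$(ii)$ The corresponding sheets of $M_k$ are disjoint, so the two standard facts apply.

$(iii)$ Let $c_1,c_2$ be transversal loops in $S$. In $M_k$, the loop $c_1\times\{0\}$ bounds a singular disk inside a ball of fixed radius. For large $L$, the boundary of the strip $c_2\times[-L,L]$ lies outside this ball, because its image is far away. So $c_1$ and $c_2$ have even intersection number, which proves the first assertion. The second holds because the exponential maps of $M_k$ are injective and the curvature is non-positive.

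$(iv)$ A suitable diagonal sequence is admissible.

$(v)$ Let $\ep\to0$ and use a diagonal sequence again. The products $S\times\R$, rescaled at the points in question, subconverge to some $\Phi_b$. The factor $\R$ converges to the $t$-direction, which is the only parallel direction preserving $r_b$.
\end{proof}

In view of $(v)$ we may speak of flat points and core points of $S$.

Let $\mathcal D$ be a minimal surface in $\R^3$ which is a geodesic disk of radius $R\le\infty$, with polar coordinates $(\tau,\theta)$. A \emph{spiral} of radius $R$ in $S$ is a map $j:(0,R)\times\R\to S$ such that $X\circ j$ is the polar parametrization of $\mathcal D$ and
\[
r(j(\tau,\theta))\le\tau,\qquad j(\tau,\theta+2\pi)\ne j(\tau,\theta).
\]
In $M_k$, the signed gap between consecutive turns has no zeros, and so it has constant sign on any fixed compact rectangle. Thus the turns are ordered monotonically, and the points $j(\tau,\theta+2\pi n)$, $n\in\mathbb Z$, are all distinct. Also, the universal covering of the punctured disk is stable. Cutting off over many turns, and then near the center, shows that $\mathcal D$ is stable. By (A) and Lemma \ref{limit}$(i)$,
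\begin{equation}\label{low}
r(j(\tau,\theta))\ge2\min\{\tau,R-\tau\}/C_0 .
\end{equation}
For small $\tau$ we have $r\circ j=\tau$, and $j$ provides charts as close to the flat model as we wish. Finally, if all radial geodesics extend in $S$ to a length $R'>R$, then the spiral extends to radius $R'$. Indeed, there are no conjugate points, and periodicity persists by analyticity.

\begin{lemma}\label{close}
Let $\gamma:(0,\tau_0]\to S$ be a $1$-Lipschitz curve with $\tau/C_0\le r(\gamma(\tau))\le\tau$. Then, for small $\tau$, $\gamma$ runs in a spiral and tends to its center.
\end{lemma}

\begin{proof}
We may assume $\tau_0<1$. At first we use only the weaker lower bound $r(\gamma(\tau))\ge\tau/(2C_0)$. For $\ep$ small, $D\ge3C_0r$ at core points. Since $D(\gamma(\tau))\le\tau$, all points of $\gamma$ are flat.

Near a flat point, a neighboring turn is the normal graph of a function $G$. By Lemma \ref{limit}$(ii)$, $G$ vanishes identically or nowhere. In the second case, for $\eta$ small,
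\[
|G|\le r,\qquad|\nabla G|\le\frac{|G|}{4C_0r}
\]
at the point. For otherwise, letting $\eta\to0$ and normalizing $G$, we would get a non-constant positive harmonic function on $X_0$, which is conformally a plane. Integration along $\gamma$ now gives $|G|\ge c\sqrt\tau$, which contradicts $|G|\le\tau$. So $G$ vanishes. Hence $X$ maps the part $|z|\le3$, $|\theta|\le6\pi$ of each chart along $\gamma$ onto an embedded annulus, close to a round planar one.

Let $y=\lim_{\tau\to0}X(\gamma(\tau))$ and $\rho=|X-y|$. Fix a small $\vartheta>0$. The arc $\gamma([\vartheta\tau,\tau])$ has length at most $2C_0\log(1/\vartheta)$ in the metric $r^{-2}g$. For $\eta$ small it therefore lies in the chart at $\gamma(\tau)$. At $\gamma(\vartheta\tau)$, both $r$ and $\rho$ are at most $\vartheta\tau$. So the annulus is centered close to $y$, relative to its size. On it $0.9\le r/\rho\le1.1$ and $|\nabla\rho|\ge1/2$, and the level curves of $\rho$ are nearly round circles.

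Two points of $\gamma$ with the same value of $\rho$ lie in a common chart, and so they give the same circle. These circles therefore sweep out a properly embedded minimal annulus in a punctured ball about $y$. Their lengths are at most $7\rho$, so the annulus is conformally a punctured disk. Its immersion extends harmonically over the puncture, with no branch point because it is embedded. Let $\mathcal D$ be a small geodesic disk about $y$ in the extended surface.

The neighboring turns $T^\pm\gamma$ have the same image as $\gamma$, and $r\ge0.9\rho$ along them. The original hypothesis gives $\rho(\gamma(\tau))\ge\tau/(1.1C_0)$. So they again satisfy the weaker lower bound, and $r\to0$ along them, which gives the upper bound. By induction, the argument applies to all successive turns of $\gamma$, on the same parameter interval. Their charts define $j$ on the whole universal covering of the punctured disk $\mathcal D$.
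\end{proof}

\begin{lemma}\label{flat}
A limit surface that contains a spiral is the flat model.
\end{lemma}

\begin{proof}
Let $R_0$ be the infimum of the radii of maximal spirals in all limit surfaces. We show that $R_0=\infty$.

A maximal spiral of finite radius $R$ has inextendible radial geodesics of length arbitrarily close to $R$. Suppose that $R<1$, and let $p$ be the point $\tau=R/2$ on one of length less than $2R$. By \eqref{low}, this geodesic reaches $\partial S$ within distance $2C_0r(p)$ of $p$ in both directions. In a model, however, $\varrho$ is convex. So a geodesic through the base point stays in $\{\varrho\ge1\}$ in one direction, and for a bounded time it stays in a compact set independent of $b$. This contradicts Lemma \ref{limit}$(v)$ for small $\ep$. Hence $R_0\ge1$.

Assume $R_0<\infty$. Take spirals whose radii tend to $R_0$, with inextendible radial geodesics whose lengths tend to $R_0$, and base them at the midpoints of these geodesics. By (A), \eqref{low} and Lemma \ref{limit}$(iv)$, we get a limit surface with a spiral $j_1$ of radius $R_0$ and a radial geodesic $\gamma:(0,R_0)\to S$ along which $r\to0$ at both ends. Distinct turns stay distinct in the limit, because $X$ is injective on balls of radius comparable to $r$. By \eqref{low} and Lemma \ref{close}, $\gamma$ is also radial for a spiral $j_2$ centered at its other end. This spiral extends to radius $R_0$, by the definition of $R_0$. The roles of $j_1$ and $j_2$ are now symmetric.

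In $M_k$, the two neighboring turns of $\gamma$ in $j_i$ lie on opposite sides of the sheet along $\gamma$. Pass to a subsequence and let $\gamma_i$ be the turn on the upper side, parametrized so that $X\circ\gamma_i=X\circ\gamma$. Disjoint sheets keep their order. So we may assume, by symmetry, that either $\gamma_1=\gamma_2$ or the sheet along $\gamma_1$ lies strictly between those along $\gamma$ and $\gamma_2$.

Fix a small $\tau>0$. Choose geodesic segments of $M_k$ that converge to $\gamma\times\{0\}$ and $\gamma_1\times\{0\}$ on $[\tau,R_0-\tau]$. Let $d_k$ be the distance between their points of equal parameter. Going once around the center of $j_1$ gives $d_k(\tau)\le7\tau+o(1)$. If $\gamma_1=\gamma_2$, the same bound holds at $R_0-\tau$. Otherwise, the point of $M_k$ corresponding to $\gamma(R_0-\tau)$ is flat and traps a point of the sheet along $\gamma_1$. The curvature scale of the first point tends to $\tau$, and that of the second is at least $2\tau/C_0-o(1)$ by \eqref{low} for $j_1$. Lemma \ref{trap} gives $d_k(R_0-\tau)\le C_1\tau+o(1)$.

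The function $d_k$ is convex, since $M_k$ is a Hadamard manifold. Hence $d_k(R_0/2)\le(7+C_1)\tau+o(1)$. As $\tau$ is arbitrary, $\gamma(R_0/2)=\gamma_1(R_0/2)$, contrary to the definition of a spiral.

So every spiral extends to infinite radius. By (A), $\mathcal D$ is then a plane, and $r\circ j=\tau$. Thus $j$ is a local isometry for the complete metrics $r^{-2}g$, and hence a covering map. It is injective because the turns are distinct.
\end{proof}

\begin{lemma}\label{class}
Every limit surface is a helicoid or the flat model.
\end{lemma}

\begin{proof}
We distinguish three cases.

\textbf{Case 1.} $S$ is complete. By Lemma \ref{limit} it is simply connected, and it is non-flat since $r<\infty$. By Lemma \ref{limit}$(ii)$ and (A) it is embedded. So it is a helicoid by (B).

\textbf{Case 2.} $S$ is incomplete and its universal covering is stable. By (A), a shortest geodesic from a point to $\partial S$ satisfies the hypothesis of Lemma \ref{close}. So $S$ is the flat model by Lemma \ref{flat}.

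\textbf{Case 3.} $S$ is incomplete and its universal covering is unstable. In particular $S$ is not flat. We shall reach a contradiction.

Let $q_n$ tend to a point of $\partial S$ with image $y$. From a point $p$ with $r(p)<1$, follow the segment $0\le z\le1$, $\theta=0$ of its chart. This path has length at most $2r(p)$, and $r\ge0.9\,r(p)$ along it. At its end $1.2\le r/r(p)\le3.5$. Starting from $q_n$, concatenate such paths until an end point has $r\ge1/4$. At arc length $\tau$ from $q_n$ we have $\tau/20\le r\le\tau+r(q_n)$.

Apply Lemma \ref{limit}$(iv)$ at the final points. The resulting limit surface contains a curve as in Lemma \ref{close}, so it is the flat model, with puncture $y$. Thus there is a plane $P_y\ni y$ such that each closed disk in $P_y\setminus\{y\}$ is a smooth limit of pieces of $X(S)$ on which $r$ is bounded away from zero.

Since $X(S)$ does not cross itself, it does not cross $P_y$. Being non-flat, it is disjoint from $P_y$. Two of these planes cannot cross either, so they are parallel. They lie in the closure of the connected set $X(S)$, so there are at most two of them.

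Next, $X$ is injective. Otherwise the map $T$ of Lemma \ref{limit}$(ii)$ could be continued along every path, because $X(\partial S)\cap X(S)=\emptyset$, and the universal covering would be stable.

Each plane $P_y$ contains only one point of $X(\partial S)$. Suppose that $y'\ne y$ is another. Take a small disk in $P_y$ about $y'$, and graphs over it in $X(S)$ that converge to it, with $r\ge c>0$ on them. Choose a path in $S$ on which $r<c$, whose image stays over this disk and tends to $y'$. It starts above the graphs of large index and ends below them, so it meets one. This contradicts the injectivity of $X$.

Hence $W=X(\partial S)$ has at most two points. The curvature of $X(S)$ is bounded on compact subsets of $\R^3\setminus W$. To see this, suppose that $\lambda(p_n)\to\infty$ and $X(p_n)$ converges to a point outside $W$. Then $D(p_n)$ is bounded away from zero, and $p_n$ diverges in $S$. A subsequence is centered in disjoint disks of a fixed radius, contrary to (C).

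So the closure of $X(S)$ in $\R^3\setminus W$ is a minimal lamination. Among its leaves are $P_y\setminus\{y\}$ and the non-flat surface $X(S)$, which has genus zero. This contradicts (D).
\end{proof}

\begin{proof}[Proof of Proposition \ref{structure}]
Suppose that $p_k\in M_k$ are not $\ep$-helicoidal and that $r(p_k)/\min\{1,\iota(p_k)\}\to0$. Choose $R_k\to\infty$ with $R_kr(p_k)/\iota(p_k)\to0$. If $B(p_k,R_kr(p_k))$ contains a point that is not $\ep$-helicoidal and has $r<r(p_k)/2$, move to that point and repeat. The process stays in $B(p_k,2R_kr(p_k))$, so it stops at a point $o_k$.

Rescale so that $r(o_k)=2$. The sequence $(M_k,o_k)$ is admissible. By Lemmas \ref{class} and \ref{limit}$(i)$, it subconverges to a multiple of a model, together with its function $r$. So $o_k$ is $\ep$-helicoidal for some large $k$, a contradiction.
\end{proof}

\section{Complete embedded minimal hypersurfaces with vanishing Gauss-Kronecker curvature}

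We can now state and prove the classification.

\begin{Thm}
Let $f:M^3\to\Hy^4$ be a minimal isometric immersion of a complete Riemannian manifold, with Gauss-Kronecker curvature identically zero. Assume one of the following:
\begin{enumerate}
\item[$(i)$] $f$ is injective and $\pi_1(M)$ is finitely generated;
\item[$(ii)$] for each compact set $K\subset\Hy^4$ there is $\delta>0$ such that $f\circ\exp_p$ is injective on $\{|V|<\delta\}$ for all $p\in f^{-1}(K)$.
\end{enumerate}
Then $f$ is the suspension of a complete minimal surface in a totally geodesic hypersurface or in a horosphere.
\end{Thm}

\begin{proof}
We may assume that $f$ is not totally geodesic. By Lemma \ref{susp} it is enough to prove that $u\equiv0$.

\textbf{Case 1.} Assume $(ii)$. We pass to the universal covering, where $w$ is globally defined, and first establish the Omori-Yau maximum principle.

Let $\varphi\in C^2(M)$ be bounded from above, and fix $o\in M$ and $\alpha_1>0$. The coordinate $x_0\ge1$ of $f$ satisfies $|\nabla\log x_0|\le1$ and $\Delta\log x_0\le3$. Put $\varphi_1=\varphi-\alpha_1\log x_0$. The set $\{\varphi_1\ge\varphi_1(o)-1\}$ has bounded image. By $(ii)$ and Proposition \ref{structure}, there is $\delta\in(0,1]$ such that all its points with $r<\delta$ are $\ep_0$-helicoidal. Lemma \ref{mp}, applied to $\varphi_1$ with $\alpha$ small and then $R$ large, gives a point $q$ with
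\[
\varphi(q)\ge\varphi_1(o)-\alpha_1,\qquad|\nabla\varphi|(q)\le2\alpha_1,\qquad\Delta\varphi(q)\le4\alpha_1 .
\]
Let $\alpha_1\to0$ and then $\varphi(o)\to\sup\varphi$. We obtain points $q_n$ with $\varphi(q_n)\to\sup\varphi$, $|\nabla\varphi|(q_n)\to0$ and $\limsup\Delta\varphi(q_n)\le0$.

For $\varphi=\varphi_0$, inequality \eqref{ko} gives $|w(q_n)|\to1$. So $|w|\le1$ on $M$. Next take $\varphi=\pm u+c|w|^2$ with $c>0$. By \eqref{w} and \eqref{sub}, $\Delta\varphi\ge8cu^2$. Hence $u(q_n)\to0$ and $\sup\varphi\le c$. Thus $|u|\le c$ for every $c>0$, that is, $u\equiv0$.

\textbf{Case 2.} Assume $(i)$, and suppose that $u\not\equiv0$. By Case 1, $(ii)$ fails. Since $f$ is injective, $\iota$ is the injectivity radius of $M$. So $\iota$ tends to zero along a sequence whose image converges to some $y\in\Hy^4$. Moving the points as in the proof of Proposition \ref{structure}, we find $o_k$ and $R_k\to\infty$ with
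\[
f(o_k)\to y,\qquad\iota_k:=\iota(o_k)\to0,\qquad\iota\ge\iota_k/2\ \text{ on }B(o_k,R_k\iota_k).
\]
Let $c_k$ be a shortest geodesic loop at $o_k$, run twice. It is essential, because $\pi_1(M)$ is torsion free. It lifts to the covering, of degree at most four, on which $E$ and $J$ are defined. We replace $M$ by this covering, which does not change $\iota$.

When working near $o_k$ we measure lengths in units of $\iota_k$. In these units $c_k\subset\overline B(o_k,1)$ has length $4$. By Proposition \ref{structure}, the hypothesis of Lemma \ref{wsmall} holds with $\delta=\delta(\ep_0)/2$. So $E$ is asymptotically parallel on balls of fixed radius about $o_k$. After passing to a subsequence, the images of the oriented leaves through $c_k$ converge uniformly to one oriented geodesic $\ell$ through $y$.

Let $\pr:M=\Sigma\times\R\to\Sigma$ be the projection given by Lemma \ref{cross}. The surface $\Sigma$ has finitely generated fundamental group, so it has finitely many ends and they are annular. The map $f$ is proper over compact subsets of $\Sigma$, and $\iota_k\to0$. Hence the loops $\pr(c_k)$ leave every compact set. We may assume that they lie in one end, where they are essential. For $l\gg k$ they therefore cut off a relatively compact domain $\Omega_{kl}$, whose boundary lies in $\pr(c_k)\cup\pr(c_l)$ and meets both loops.

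Let $\Pi_k$ be the totally geodesic hypersurface through $f(o_k)$ orthogonal to $df(E)$. For large $k$ and all $l\ge k$, the leaves through $c_k$ and $c_l$ cross $\Pi_k$. By Lemma \ref{cross}, so do all leaves over $\overline\Omega_{kl}$. The crossing points form a compact connected graph $\Gamma\subset M$ over $\overline\Omega_{kl}$.

The second fundamental form of $f(\Gamma)$ in $\Pi_k$ is a multiple of the restriction of that of $f$ to a plane transversal to $E$. So it is nowhere definite. Consequently $f(\Gamma)$ lies in the convex hull of $f(\partial\Gamma)$. Otherwise, in the Klein model, a large Euclidean sphere would touch it from outside at an interior point.

The part of $\partial\Gamma$ over $\pr(c_k)$ lies in $B(o_k,3)$. As $l\to\infty$, the part over $\pr(c_l)$ diverges in $M$, and its image tends to the point $\ell\cap\Pi_k$. Fix $l=l(k)$ so that this part lies outside $B(o_k,k)$ and its image is within distance $1$ of that point. Then $f(\Gamma)$ lies within distance $3$ of a geodesic of $\Pi_k$ through $f(o_k)$. Let $P_k$ be the totally geodesic $2$-plane that contains this geodesic and the image of the leaf through $o_k$.

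Fix a large $L$. For large $k$ there is $x_k\in\Gamma$ with $d(o_k,x_k)=4L$. Since $E$ is asymptotically parallel, sliding points along the leaves to $f^{-1}(\Pi_k)$ is a $(1+o(1))$-Lipschitz map on $B(o_k,10L)$. It sends $B(x_k,L)$ to a connected subset of $B(x_k,2L)$ containing $x_k$. This subset misses $\partial\Gamma$, so it lies in $\Gamma$. The leaves concerned are almost parallel to $P_k$. Hence $f(B(x_k,L))$ lies within distance $4$ of $P_k$.

Let $\xi_1,\xi_2$ be orthonormal linear coordinates that vanish on $P_k$, and put $\varphi=(\xi_1^2+\xi_2^2)\circ f$. For large $k$ we have $0\le\varphi\le17$ on $B(x_k,L)$. Also $\Delta\xi_i=3\kappa_k^2\xi_i$, and the Gram matrix of the ambient gradients of $\xi_1,\xi_2$ is at least the identity. Therefore $|\nabla\xi_1|^2+|\nabla\xi_2|^2\ge1$ on $M$, and $\Delta\varphi\ge2$. But Lemma \ref{mp}, with $R=L$ and $\alpha=34/L$, gives a point where $\Delta\varphi\le34C_*/(L\delta)$. For large $L$ this is a contradiction.
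\end{proof}

\begin{corollary}
The complete embedded minimal hypersurfaces of $\Hy^4$ with zero Gauss-Kronecker curvature and finitely generated fundamental group are exactly the suspensions of the complete embedded minimal surfaces of finite topology in $\Hy^3$ and in a horosphere $\R^3$.
\end{corollary}

\begin{remark}
Condition $(ii)$ holds for every embedding with positive injectivity radius, whatever its topology. It also holds whenever the scalar curvature $-6-2\lambda^2$ is bounded on the preimage of each compact set, since a short curve of bounded geodesic curvature in $\Hy^4$ cannot close up. This covers all proper immersions and all immersions with scalar curvature bounded from below. In the latter case, non-flat surfaces in horospheres are excluded by \cite[Remark 2.7]{HSV}, and we recover the theorem of \cite{HSV} without its assumption on the second fundamental form.
\end{remark}

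\begin{remark}
We have not settled the case of embeddings with infinitely generated fundamental group that violate $(ii)$. Our proof of the maximum principle should not be expected to extend to them: for minimal surfaces in $\R^3$, complete bounded embedded examples of infinite genus have recently been announced \cite{T}.
\end{remark}

\end{document}
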